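\documentclass{article}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}
\title{Positive entropy for periodically forced Kepler problems,\\ relativistic and classical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar relativistic Kepler problem with a time-periodic external potential having a convergent multipole expansion at infinity. We prove that, as soon as this expansion depends on time, the period map has compact collision-free invariant sets with positive topological entropy. No smallness, genericity or transversality is assumed. The same holds for the classical Kepler problem, under a sign condition satisfied by every planar system of moving masses. In particular, the planar restricted $(n+1)$-body problem is chaotic for all masses and all periodic motions of the primaries, and so is the classical hydrogen atom in every non-zero smooth periodic uniform field of zero mean.
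\end{abstract}

\section{Introduction}

A particle of mass $m$, moving in the plane under the attraction of a fixed centre and a $T$-periodic external force, obeys in special relativity the equation
\begin{equation}\label{eq:main}
\frac{d}{dt}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=-\alpha\frac{x}{|x|^3}+\nabla_xU(t,x).
\end{equation}
Here $\alpha>0$ and $c$ is the speed of light. We allow $c=+\infty$, which gives the classical forced Kepler problem. For $U=0$ the equation is integrable.

Periodic solutions of \eqref{eq:main}, with $c<+\infty$, were found in \cite{BDF} for small $U$. Boscaggin, Dambrosio and Papini \cite{BDP} then dispensed with smallness: for every $U$ there are two $T$-periodic solutions with each non-zero winding number. Such solutions exist for $U=0$ as well, so they do not distinguish the forced dynamics from the integrable one. We take up the next question, in the same non-perturbative spirit: \emph{does every periodic forcing produce chaos?}

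The known answers concern particular models or small perturbations. The relativistic problem with two fixed centres has symbolic dynamics \cite{BaCa}. For $c=+\infty$, the classical mechanism is the transverse intersection of the manifolds of parabolic solutions \cite{Mo}. It was established for the circular restricted three-body problem in \cite{LlSi} for small mass ratio and in \cite{GMS} for all masses. Melnikov's method has been applied to small periodic perturbations \cite{CiSa} and to uniformly rotating primaries \cite{AGPY}. Without a Jacobi integral the problem is harder, because the return map is four-dimensional. For the elliptic restricted three-body problem, small eccentricities are treated in \cite{GuPa}, and very recently Hu and Wu \cite{HuWu} obtained horseshoes for all masses and eccentricities. Their theorem is the closest to ours. Its proof rests on the asymptotics of an exponentially small splitting, computed from the explicit motion of the two primaries.

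We give an affirmative answer for all potentials which are analytic at infinity in the following sense. We identify $\RR^2$ with $\mathbb C$ and write $\langle\cdot\rangle$ for the time average.

\begin{Assumption}\label{ass:U}
For $|x|>R_0$,
\[
U(t,x)=\frac1{|x|}\sum_{j,k\ge0,\ j+k\ge1}U_{jk}(t)\,x^{-j}\,\bar x^{-k},
\]
where the functions $U_{jk}=\overline{U_{kj}}$ are smooth and $T$-periodic, and $|U_{jk}^{(n)}|\le C_nR_0^{j+k}$ for every $n\ge 0$.
\end{Assumption}

This is the usual multipole expansion of the field of sources moving in a bounded region. Nothing is required for $|x|\le R_0$.

\begin{Theorem}\label{thmain}
Let $U$ satisfy Assumption \ref{ass:U}, with at least one $U_{jk}$ non-constant. If $c=+\infty$, suppose also that
\begin{equation}\label{eq:sign}
\alpha\langle U_{11}\rangle>|\langle U_{10}\rangle|^2 .
\end{equation}
Then, for every $R>R_0$, the time-$T$ map of \eqref{eq:main} has a compact invariant set with positive topological entropy, whose solutions satisfy $|x(t)|>R$ for all $t\in\RR$.
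\end{Theorem}

Condition \eqref{eq:sign} makes distant orbits precess, as relativity does when $c<+\infty$. It is automatic in the two applications below.

\begin{Corollary}\label{cor:bodies}
Let $n\ge1$, $m_i>0$, and let $q_1,\dots,q_n$ be smooth $T$-periodic plane curves, not all constant. Then the motion of a classical or relativistic particle in the potential $\sum_i m_i/|x-q_i(t)|$ has positive topological entropy on a compact collision-free invariant set. In particular, this holds for the planar restricted $(n+1)$-body problem, $n\ge 2$, for all masses and every collision-free periodic solution of the $n$-body problem.
\end{Corollary}

\begin{Corollary}\label{cor:field}
Let $F:\RR\to\RR^2$ be smooth and $T$-periodic, with zero mean. The equation $\ddot x=-x/|x|^3+F(t)$ has a compact collision-free invariant set with positive topological entropy if and only if $F\not\equiv0$.
\end{Corollary}

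The last equation is the standard classical model of a hydrogen atom in a microwave field \cite{CGS}; amplitude, frequency and polarization are arbitrary. Corollary \ref{cor:bodies} contains the entropy statement of \cite{HuWu}, but, unlike that paper, we do not claim that our sets are hyperbolic.

The solutions we construct make long, almost parabolic excursions. The proof has to overcome two difficulties. The first is that the splitting between incoming and outgoing parabolic solutions is smaller than any power of the angular momentum, and no asymptotic formula is available for a general $U$. We only show that the splitting is \emph{not identically zero}. For this we continue it analytically, treating $x$ and $\bar x$ as independent variables (as is also done in \cite{HuWu}), up to complex solutions along which $x$ is almost frozen and $\bar x$ moves on a straight line. There the splitting is easily detected.

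The second difficulty is to deduce chaos from so little information. The intersections may be degenerate, and the angular momentum, which receives a kick at each passage, may drift out of the region under control. We prove a dichotomy: either a barrier allows us to find orbits by constrained minimization, or the kicks can be chosen so as to push the angular momentum back.

The paper is organized as follows. Section \ref{sec2} states the resulting entropy criterion, whose proof is postponed to the Appendix. Section \ref{sec3} describes the return map near infinity, and Section \ref{sec4} proves the splitting. Theorem \ref{thmain} and its corollaries are proved in Section \ref{sec5}.

\section{The abstract setting}\label{sec2}

Throughout, $C$ and $c_0$ denote positive constants which may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. Fix $T>0$ and $C_0\ge1$. For small $\eps>0$ set
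\[
L=\eps^{-1/10000},\qquad \delta=\eps^{1/5}.
\]
Let $S(t,\phi,I,E,E')$ be a $C^4$ function, $T$-periodic in $t$ and $2\pi$-periodic in $\phi$, defined for $|I|,|E|,|E'|\le\delta$. Let $\tau\in C^2((0,\delta])$.

\begin{Definition}
A \emph{chain} is a sequence $(t_j,\phi_j,I_j,E_j)_{j\ge0}$, with $E_j>0$, such that
\begin{equation}\label{eq:chain}
\begin{aligned}
I_{j+1}&=I_j-S_\phi(\zeta_j), & \phi_{j+1}&=\phi_j+S_I(\zeta_j),\\
E_{j+1}&=E_j-S_t(\zeta_j), & t_{j+1}&=t_j+\tau(E_{j+1})+S_{E'}(\zeta_j)+S_E(\zeta_{j+1}),
\end{aligned}
\end{equation}
where $\zeta_j=(t_j,\phi_j,I_{j+1},E_j,E_{j+1})$.
\end{Definition}

In the application, $t_j$ is the time of the $j$-th pericentre passage, and $E_j,\phi_j,I_j$ describe the binding energy, direction and angular momentum of the preceding excursion.

\begin{Assumption}\label{ass:S}\
\begin{enumerate}
\item[(A1)] For some $A\in[100,L]$, we have $\|S\|_{C^4}\le A$ and $\|S_t\|_{C^1}\le A^{-3}$.
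\item[(A2)] $S(t,\phi,I,0,0)=\mathcal N(I)+\eps M(t,\phi)+\mathcal R(t,\phi,I)$, with $M$ periodic, where
\[
-L\le\mathcal N''\le-L^{-1},\quad \|M\|_{C^2}\le L,\quad
|\partial^i_{(t,\phi)}\partial_I^j\mathcal R|\le\eps^{1.05}\delta^{-j}\quad(i+j\le2).
\]
\item[(A3)] There is $\omega$ such that $|\mathcal N'-\omega|\le\eps^{0.05}$ and $|q\omega-2\pi p|\ge L^{-1}q^{-2}$ for all integers $p$ and $q\ge1$.
\item[(A4)] The function $\osc(\phi)=\max_tM(t,\phi)-\min_tM(t,\phi)$ has maximum at least $1/2$. Moreover, there is $\phi^*$ with $\osc(\phi^*)\ge L^{-1}$ and $\osc(\phi^*+\omega)\ge L^{-1}$.
\item[(A5)] $E^{3/2}\tau$ and $-E^{5/2}\tau'$ take values in $[C_0^{-1},C_0]$, and $E^{7/2}|\tau''|\le C_0$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{thm:criterion}
Let Assumption \ref{ass:S} hold, with $\eps$ small enough depending on $T$ and $C_0$. Then there are $E_*>0$, $Q\in\NN$ and, for each binary sequence, a chain with $0\le t_0\le3T$ and $E_j\ge E_*$ for all $j$, with the following property. If two sequences differ within their first $n$ digits, the corresponding chains satisfy $|t_j-t_j'|\ge T$ for some $1\le j\le Qn$.
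\end{Theorem}

Notice that no non-degeneracy is required of the critical points of $M(\cdot,\phi)$. This function may even be constant for most values of $\phi$.

\section{The return map near infinity}\label{sec3}

Rescaling $x$, we assume $m=\alpha=1$, and we set $\kappa=1/c^2\ge0$ and $r=|x|$. The Hamiltonian is $H=K(p)-1/r-U$, where $K(p)=(\sqrt{1+\kappa|p|^2}-1)/\kappa$, or $|p|^2/2$ if $\kappa=0$.

Moving the origin to $2\langle U_{10}\rangle$ preserves Assumption \ref{ass:U}, makes $\langle U_{10}\rangle$ vanish, and replaces $\langle U_{11}\rangle$ by $\mu=\langle U_{11}\rangle-|\langle U_{10}\rangle|^2$. Thus $\mu>0$ if $\kappa=0$. The reflection $x\mapsto\bar x$ conjugates all the $U_{jk}$. Hence we can also assume that
\begin{equation}\label{eq:orient}
\begin{gathered}
\text{the first non-constant $U_{jk}$, in the lexicographic order,}\\
\text{has a non-zero Fourier coefficient of negative frequency.}
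\end{gathered}
\end{equation}

\subsection{Averaging}

Write $x=e^{i\theta}/u$. Let $\mathcal S^n$ be the class of functions $u^nF(t,u,\theta,p)$, where $F$ is smooth and $T$-periodic in $t$, and holomorphic in $(u,\theta,p)$ near $\{0\}\times\mathbb S^1\times\{0\}$. Differentiation in $x$ maps $\mathcal S^n$ into $\mathcal S^{n+1}$, while differentiation in $p$ preserves $\mathcal S^n$.

\begin{Lemma}\label{lem:average}
For each $N$ there is a $T$-periodic canonical change of variables, which changes $x$ by $\mathcal S^2$ and $p$ by $\mathcal S^3$, and transforms $H$ into $H_0+H_1$, where $H_1\in\mathcal S^N$ and $H_0$ is independent of $t$, with
\[
H_0=K(p)-u-u^3B(\theta)+\mathcal S^4,\qquad B(\theta)=\mu+2\re\big(\langle U_{02}\rangle e^{2i\theta}\big).
\]
\end{Lemma}

\begin{proof}
Suppose that $H$ has this form with $H_1\in\mathcal S^n$ and $\langle H_1\rangle=0$; initially $n=2$. Let $\chi\in\mathcal S^n$ have zero mean and satisfy $\chi_t=-H_1$. The generating function $x\cdot P+\chi(t,x,P)$ gives the Hamiltonian $H_0+\nabla K\cdot\chi_x+\mathcal S^{n+2}$. The new remainder is in $\mathcal S^{n+1}$. Its mean is in $\mathcal S^{n+2}\subset\mathcal S^4$ and is added to $H_0$.
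\end{proof}

We use the new variables in the rest of this section, and call \emph{static} the solutions of the system with Hamiltonian $H_0$.

\subsection{The static system}

Write $p=(v+iGu)e^{i\theta}$, so that $G$ is the angular momentum, and let $E$ be the opposite of the energy. For large $\Lambda$ we work in the region where $g=G/\Lambda$ is in a neighbourhood of $[1,2]$ and $|E|\le c_0\Lambda^{-2}$. This region will be slightly reduced a finite number of times.

We set $k_0=10^5$, then choose $N$ large, and finally $\Lambda$ large. A function, or the difference between a map and the identity, is \emph{tame} if its $C^{k_0}$ norm is at most $\Lambda^C$, and \emph{small} if this norm is at most $\Lambda^{C-N}$. \emph{The exponents $C$ never depend on $N$.} A neighbourhood is \emph{fixed} if it does not depend on $\Lambda$ and $t$.

Put $\hat u=\Lambda^2u$, $\hat v=\Lambda v$ and $ds=\Lambda u^2dt$. Since $\partial_GH_0$ and $\partial_\theta H_0$ are divisible by $u^2$, the static vector field in these variables is holomorphic across $u=0$. As $\Lambda\to\infty$ it converges, on a fixed complex neighbourhood, to the Kepler field
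\[
\hat u'=-\hat v,\qquad \hat v'=g^2\hat u-1,\qquad\theta'=g,\qquad g'=0.
\]
Its trajectories therefore cross $\{v=0\}$ transversally, alternately near $\hat u=2/g^2$ (\emph{pericentre}) and near $\hat u=0$ (\emph{apocentre}). At an apocentre $u$ has the sign of $E$. From a pericentre to the next apocentre we have $v\ge0$, whence
\begin{equation}\label{eq:monotone}
\hat u'\le C\hat u^4 .
\end{equation}
The same holds in reversed time on the way back to the previous apocentre.

On the pericentre section we use the coordinates $(t,E,\phi,G)$, with $\phi=\theta$. The Poincar\'e--Cartan form restricts there to $\vartheta=E\,dt+G\,d\phi$. A map is \emph{exact} if it changes $\vartheta$ by the differential of a function periodic in $t$ and $\phi$. For $E>0$ the static return map $\mathcal P_0$ is defined and exact.

\begin{Lemma}\label{lem:static}
The map $\mathcal P_0$ is a tame exact map $\mathcal F_0$, defined across $E=0$ and preserving $E$, followed by a shift $t\mapsto t+\tau(E)$. The function $\tau$ satisfies \textup{(A5)} with $C_0$ independent of $\Lambda$. For $E=0$, on a fixed complex neighbourhood, $\mathcal F_0$ acts on $(\phi,g)$ as
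\begin{equation}\label{eq:twist}
(\phi,g)\mapsto(\phi+\Lambda^{-d}\nu(g),g)+O(\Lambda^{-d-2}),
\end{equation}
where $d=2$, $\nu=\pi\kappa g^{-2}$ if $\kappa>0$, and $d=4$, $\nu=6\pi\mu g^{-4}$ if $\kappa=0$.
\end{Lemma}

\begin{proof}
Let $\mathcal T$ be the return time and $(\phi',G')$ the image of $(\phi,G)$, with $\phi'$ chosen close to $\phi$. By exactness, there is $S_0(\phi,G',E)$ such that
\[
dS_0=(G-G')\,d\phi+(\phi'-\phi)\,dG'+\mathcal T\,dE .
\]
The first two coefficients are analytic and tame across $E=0$. Hence so is $S_0(\phi,G',E)-S_0(0,\Lambda,E)$. We take it as the generating function of $\mathcal F_0$ and set $\tau(E)=\partial_ES_0(0,\Lambda,E)$.

Thus $\tau=\Lambda^3\int\hat u^{-2}ds$ along an analytic family of trajectories, parametrized by $\hat E=\Lambda^2E$. Near the apocentre the Morse lemma gives a parameter $\sigma$ with $\hat u=\hat u_0(\hat E)+\sigma^2$, where $\hat u_0(0)=0$ and $\hat u_0'(0)=1$. Up to a term bounded in $C^2$, we get
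\[
\Lambda^{-3}\tau=\int_{-c_0}^{c_0}\frac{h(\sigma,\hat E)\,d\sigma}{(\hat u_0+\sigma^2)^2},
\]
with $h\asymp1$ uniformly smooth. Differentiating under the integral gives (A5).

If $\kappa>0$, the static field is $O(\Lambda^{-4})$-close to that of the unforced relativistic problem. There the angle between consecutive pericentres is $2\pi(1-\kappa/G^2)^{-1/2}$, see \cite[Section 4.1]{BDP}, and \eqref{eq:twist} follows. If $\kappa=0$, the scaled Hamiltonian is Kepler's minus $\Lambda^{-4}\hat u^3B$, up to $O(\Lambda^{-6})$. The first variation of the generating function is minus the integral, over a Kepler orbit of eccentricity $e$,
\[
\int u^3B\,dt=G^{-3}\int_0^{2\pi}\big(1+e\cos(\theta-\phi)\big)B(\theta)\,d\theta=2\pi\mu G^{-3}.
\]
This gives \eqref{eq:twist} again.
\end{proof}

\subsection{The forced system}

For the full system we use the same sections and coordinates, with $E=-H$.

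\begin{Lemma}\label{lem:half}
There are exact maps $\mathcal F^\pm$ of the pericentre section, with $\mathcal F^\pm-\mathrm{id}$ small, having the following properties. Let $E^\pm$ be the $E$-component of $\mathcal F^\pm(Z)$. Follow, forwards for $+$ and backwards for $-$, the true solution from $Z$ and the static solution from $\mathcal F^\pm(Z)$.
\begin{enumerate}
\item If $E^\pm>0$, they reach the apocentre with the same $t,\theta,G$ and energy.
\item If $E^\pm=0$, both escape to infinity, with the same limit of $(\theta,G)$. Along the true solution, $r|p|^2=2+O(1/r)$ uniformly in $\Lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We treat the sign $+$. Parametrize each static trajectory by $f\in[0,1]$, proportional to $s$, from pericentre to apocentre. Use $f$ and the pericentre data $(t_p,E,\phi,G)$ as coordinates. By \eqref{eq:monotone}, on each trajectory the set $\{u\le0\}$ is a final segment, which is empty if $E>0$. Also, where $u>0$, all earlier values of $u$ are at least $c_0u$. Hence the derivatives of $t=t_p+\Lambda^3\int\hat u^{-2}ds$, up to order $k_0+3$, are $O(\Lambda^Cu^{-C})$. The form $H_1dt$ and its derivatives up to order $k_0+2$ are therefore $O(\Lambda^Cu^{N-C})$. We extend this form by zero to $\{u\le0\}$.

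On $\{u>0\}$, the true solutions are the characteristic lines of the form $E\,dt_p+G\,d\phi-H_1dt$. Since $u\le C\Lambda^{-2}$, the holonomy of these lines from $f=0$ to $f=1$ differs from the identity by a small map. A line which meets $\{u\le0\}$ stays there, so it ends with $E\le0$.

At $f=0$ we precompose with the change of coordinate from $-H$ to $-H_0$. At $f=1$ we postcompose with the map which fixes $t,\theta,G$ and changes $u$ by $O(u^N)$, so that the new value of $H_0$ is the old value of $H$; we extend it by the identity for $E\le0$. By the above bounds, both maps differ from the identity by small maps. The composition is $\mathcal F^+$. It is exact because, on both sections, the true and static Poincar\'e--Cartan forms have the same expression in terms of $t,\theta,G$ and the energy. This proves the first property.

Now let $E=0$ at $f=1$. Along the line, $|dE/df|\le\Lambda^{-1}u^2$ and $u=u_0+O(|E|)$, where $u_0\asymp\Lambda^{-2}(1-f)^2$. Integrating backwards from $f=1$ gives $|E|\le u_0^2$. So $u\asymp u_0$ and $H_0=O(u^2)$, and the second property follows.
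\end{proof}

Given $(t,E,E')$, we define a map $\Phi_{t,E,E'}:(\phi,G)\mapsto(\phi',G')$ of the annulus by allowing a jump of energy at the pericentre. Namely, by the implicit function theorem there are unique points $Z^\pm=(t,\tilde E^\pm,\tilde\phi,\tilde G)$, differing only in energy, such that
\[
\mathcal F^-(Z^-)=(t^-,E,\phi,G),\qquad \mathcal F_0\mathcal F^+(Z^+)=(t^+,E',\phi',G')
\]
for some $t^\pm,\phi',G'$. By exactness, the form
\[
E'dt^++G'd\phi'-E\,dt^--G\,d\phi-(\tilde E^+-\tilde E^-)\,dt
\]
is exact. Hence there is a tame periodic function $S(t,\phi,G',E,E')$ with
\begin{equation}\label{eq:dS}
\begin{aligned}
dS={}&(G-G')\,d\phi+(\phi'-\phi)\,dG'+(E-E'+\tilde E^+-\tilde E^-)\,dt\\
&+(t-t^-)\,dE+(t^+-t)\,dE'.
\end{aligned}
\end{equation}
Since $E-\tilde E^-$ and $\tilde E^+-E'$ are small, $S_t$ is small.

Consider a chain for this $S$, with $G$ in place of $I$. The equation for $E_{j+1}$ in \eqref{eq:chain} says that $Z_j^+=Z_j^-=:Z_j$. The other three say that $\mathcal P_0\mathcal F^+(Z_j)=\mathcal F^-(Z_{j+1})$. By Lemma \ref{lem:half}, we have proved the following.

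\begin{Proposition}\label{pro:chains}
Every chain gives a solution of \eqref{eq:main} on $[t_0,+\infty)$, with $r\ge c_0\Lambda^2$, whose successive pericentre times are the $t_j$.
\end{Proposition}

\section{The parabolic solutions: splitting}\label{sec4}

For $E=E'=0$ we write $\Phi_t=\Phi_{t,0,0}$ and $D(t,\phi,G)=\tilde E^+-\tilde E^-$. The function $D$ measures the splitting, and equals $S_t$ by \eqref{eq:dS}. This section is devoted to the next result.

\begin{Proposition}\label{pro:splitting}
For each real $t$, the map $\Phi_t$ and the function $D(t,\cdot)$, in the variables $(\phi,g)$, are holomorphic and uniformly bounded on a fixed complex neighbourhood of $\mathbb S^1\times[1,2]$. Moreover, $D\not\equiv0$.
\end{Proposition}

\subsection{Complex parabolic solutions}

We go back to the variables used before averaging and write
\[
x=\xi^2,\quad\bar x=\eta^2,\quad p=2a/\eta,\quad\bar p=2b/\xi,\qquad r=\xi\eta,\quad w=2ab-1 .
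\]
We regard $\xi,\eta,a,b$ as independent complex variables; time stays real. Put $\gamma=(1+2\kappa(1+w)/r)^{1/2}$, $h=rU$, and
\[
e_1=\gamma(1+h-\xi h_\xi)-1,\qquad e_2=\gamma(1+h-\eta h_\eta)-1 .
\]
Then $|e_i|\le C(|\xi|^{-2}+|\eta|^{-2})$ for $|w|\le 1$ and large $|\xi|,|\eta|$. Hamilton's equations read
\begin{equation}\label{eq:complex}
\dot\xi=\frac{a}{\gamma r},\quad\dot\eta=\frac{b}{\gamma r},\quad
\frac{\dot a}{a}=\frac{w-e_2}{1+w}\,\frac{\dot\eta}{\eta},\quad
\frac{\dot b}{b}=\frac{w-e_1}{1+w}\,\frac{\dot\xi}{\xi}.
\end{equation}
The equation for $a$ can be replaced by
\begin{equation}\label{eq:w}
\frac{d}{dt}\,\frac wr=-\frac1r\Big(e_1\frac{\dot\xi}{\xi}+e_2\frac{\dot\eta}{\eta}\Big).
\end{equation}

For a large $R_1$, let $\mathcal D$ be the connected set of \emph{reference data} $(\xi_0,\eta_0,b_0)$ with
\[
\xi_0\ge\eta_0\ge R_1,\qquad b_0=-i\beta\xi_0\eta_0^2,\qquad0<\beta\le1,\qquad\lambda:=\frac1{2\beta^2\xi_0^3\eta_0^3}\le2 .
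\]
The choice $\xi_0=\eta_0$, $\lambda=1$ is the pericentre of a real Keplerian parabola. In terms of $s=\beta(t-t_0)$, $X=\xi/\xi_0$ and $Y=\eta/\eta_0$, the first two equations in \eqref{eq:complex} become
\begin{equation}\label{eq:XY}
X'=\frac{i\lambda\hat a}{XY},\quad Y'=-\frac{i\hat b}{XY},\qquad\text{where }\ \hat a=\frac{2b_0a}{\gamma},\quad\hat b=\frac{b}{b_0\gamma}.
\end{equation}

\begin{Lemma}\label{lem:model}
Let $(X_*,Y_*)$ solve \eqref{eq:XY} with $\hat a=\hat b=1$ and initial value $(1,1)$. Uniformly for $s\in\RR$ and $0<\lambda\le2$,
\begin{equation}\label{eq:size}
|X_*|\asymp1+\lambda|Y_*|\asymp1+\big(\lambda^2(1+|s|)\big)^{1/3},\qquad|X_*Y_*^2|\asymp1+|s| .
\end{equation}
If $X(0),Y(0),\hat a(s),\hat b(s)$ are within a small $\sigma$ of $1$, then $X/X_*$ and $Y/Y_*$ are within $C\sigma$ of $1$.
\end{Lemma}

\begin{proof}
The functions $F_1=X+\lambda Y$ and $F_2=XY^2+\lambda Y^3/3$ satisfy
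\[
F_1'=\frac{i\lambda(\hat a-\hat b)}{XY},\qquad F_2'=-2i\hat b+i\frac{\lambda Y}{X}(\hat a-\hat b).
\]
With $y=\lambda Y_*/(1+\lambda)$, this gives
\[
X_*=(1+\lambda)(1-y),\qquad(1+\lambda)Y_*^2(1-\tfrac23y)=1+\tfrac\lambda3-2is .
\]
Hence $\re(y^2-\frac23y^3)$ is constant. Its value is at most $20/81$, because $0<y(0)\le2/3$. On the line $\re y=1$ this function is at least $1/3$. Therefore $\re y<1$ and $|1-y|\ge c_0$. So $|1-y|\asymp|1-\frac23y|\asymp1+|y|$, and \eqref{eq:size} follows.

Write $X=X_*(1+z_1)$ and $Y=Y_*(1+z_2)$. By \eqref{eq:size}, the integral of $|X_*Y_*|^{-1}$ between $0$ and $s$ is $O(|Y_*(s)|)$. Thus, while the $z_i$ are small, $F_1$ and $F_2$ differ from their unperturbed values by $O(\sigma|X_*|)$ and $O(\sigma|X_*Y_*^2|)$. With the bounded quantity $k=\lambda Y_*/X_*$, this reads
\[
z_1+kz_2=O(\sigma),\qquad z_1+(2+k)z_2=O(\sigma+|z_1|^2+|z_2|^2).
\]
The determinant is $2$, and a continuity argument gives $z_i=O(\sigma)$.
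\end{proof}

We record three consequences, valid for the perturbed solutions. First, $|X'/X|+|Y'/Y|\le C/(1+|s|)$. Second, $|XY|(1+|s|)^{-1/2}$ is comparable to a non-decreasing function of $|s|$. Third, since $\lambda\ge\xi_0^{-6}/2$,
\[
|\xi|^2\ge c_0\,\xi_0^2\big(\lambda^2(1+|s|)\big)^{1/12}\ge c_0\,\xi_0(1+|s|)^{1/12},
\]
while $|\eta|^2\ge c_0\eta_0^2(1+|s|)^{2/3}$. Therefore
\begin{equation}\label{eq:e}
|e_1|+|e_2|+|r|^{-1}\le C\eta_0^{-1}(1+|s|)^{-1/12}.
\end{equation}
Let $\ell=\log(b/b(t_0))$, and define
\[
\|(w,\ell)\|=\sup\,(1+|s|)^{1/12}|w|+\sup|\ell|.
\]

\begin{Lemma}\label{lem:parabolic}
There are $\sigma_0,R_1>0$ with the following property. Let $t_0\in\RR$, and prescribe $(\xi,\eta,b)(t_0)$ within relative distance $\sigma_0$ of a point of $\mathcal D$. On each half-line $\pm(t-t_0)\ge0$, system \eqref{eq:complex} has a unique solution with $\|(w,\ell)\|<\sigma_0$. It satisfies $\|(w,\ell)\|\le C/\eta_0$ and depends holomorphically on the prescribed data.
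\end{Lemma}

\begin{proof}
Given $(w,\ell)$ in the ball of radius $\sigma_0$, set $b=b(t_0)e^\ell$ and $a=(1+w)/(2b)$. Solve the first two equations in \eqref{eq:complex}; by Lemma \ref{lem:model} this is possible on the whole half-line. Define
\[
\tilde w(t)=r(t)\int_t^{\pm\infty}\frac1r\Big(e_1\frac{\dot\xi}{\xi}+e_2\frac{\dot\eta}{\eta}\Big),\qquad
\tilde\ell(t)=\int_{t_0}^t\frac{\tilde w-e_1}{1+w}\,\frac{\dot\xi}{\xi}.
\]
The three estimates above give $\|(\tilde w,\tilde\ell)\|\le C/\eta_0$. This map is holomorphic in $(w,\ell)$ and in the data. By Cauchy's estimates, for large $R_1$ it is a contraction on the ball of radius $\sigma_0/2$. By \eqref{eq:w}, its fixed points are exactly the required solutions.
\end{proof}

We denote by $w^\pm$ the value of $w$ at $t_0$. These solutions thus start on two complex hypersurfaces $W^\pm_{t_0}=\{2ab-1=w^\pm(\xi,\eta,b)\}$, and $H\to0$ along them.

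\subsection{Proof of Proposition \ref{pro:splitting}}

\emph{Analyticity.} A rotation multiplies the $U_{jk}$ by constants of modulus one. So Lemma \ref{lem:parabolic} applies near a parabolic pericentre in any direction, with $\eta_0\asymp\Lambda$.

The real solutions in Lemma \ref{lem:half}.2 satisfy $w=O(1/r)$. As long as $\|(w,\ell)\|<\sigma_0$, estimate \eqref{eq:e} and the equation for $b$ give $\|(w,\ell)\|\le C/\Lambda$. By continuity this holds on the whole half-line. Hence $Z^\pm\in W_t^\pm$ when $E=E'=0$.

In the variables $(\hat u,\hat v,\theta,g)$, on a fixed complex neighbourhood, the change of Lemma \ref{lem:average} is $O(1/\Lambda)$-close to the identity, and $W_t^\pm$ is $O(1/\Lambda)$-close to the zero energy level of the Kepler problem. So $W^\pm_t\cap\{v=0\}$ is a holomorphic graph over $(\theta,g)$, on which $H$ is holomorphic and bounded.

Along the corresponding solutions, $G=i(b\xi-a\eta)$ satisfies $\dot G=O(|r|^{-2})$. It therefore has a limit, holomorphic in the data, and changes by $O(1/\Lambda)$. Consequently $e^{i\theta}=\xi/\eta$ has the same limit as $a/b$, which is also holomorphic, and $a/b$ changes by a factor $1+O(1/\Lambda)$. By Lemma \ref{lem:half}.2, the $(\phi,g)$-components of $\mathcal F^\pm(Z^\pm)$ are obtained from these limits through the static flow. Hence they are holomorphic functions of $(\theta,g)$, which are $O(1/\Lambda)$-close to the identity. The first assertion follows.

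\medskip
\emph{Splitting.} Suppose that $D\equiv0$, so that $Z^+=Z^-$. Take the solutions through these points, with $t$ and $\theta$ near $0$, and evaluate them at time $0$. We obtain a three-dimensional submanifold of the real phase space contained in $W_0^+\cap W_0^-$. It is maximally real in $W_0^+$, hence a set of uniqueness for holomorphic functions. Since $\mathcal D$ is connected, $w^+=w^-$ on all of $\mathcal D$, for $t_0=0$.

So every reference datum gives a solution on $\RR$ with $H\to0$ at both ends. Let $\tilde U=U-\langle U\rangle$. From $\dot H=-\tilde U_t$ we get $\int_\RR(\dot\xi\tilde U_\xi+\dot\eta\tilde U_\eta)\,dt=0$, that is,
\begin{equation}\label{eq:melnikov}
\int_\RR\sum_{j,k}\frac{\tilde U_{jk}(t)}{\xi^{2j+1}\eta^{2k+1}}\Big((2j+1)\frac{\dot\xi}{\xi}+(2k+1)\frac{\dot\eta}{\eta}\Big)dt=0 .
\end{equation}
Let now $(j,k)$ be the index in \eqref{eq:orient}. Fix $\beta\in(0,1]$, take $\xi_0=\eta_0^{k+1}$, multiply \eqref{eq:melnikov} by $\xi_0^{2j+1}\eta_0^{2k+1}$ and let $\eta_0\to\infty$. The term of index $(j,k)$ is dominated by $C(1+|s|)^{-3/2}$, and the sum of the later ones by $C\eta_0^{-2}(1+|s|)^{-3/2}$. Moreover $\lambda\to0$, so Lemma \ref{lem:model} gives $X\to1$, $X'\to0$ and $Y\to(1-2is)^{1/2}$. We obtain
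\[
\int_\RR\tilde U_{jk}(t)\,(1-2i\beta t)^{-k-3/2}dt=0,\qquad0<\beta\le1 .
\]
The kernel is the Fourier transform of a Gamma density. If $z_n$ is the coefficient of $e^{-2\pi int/T}$ in $U_{jk}$, Fourier inversion yields
\[
\sum_{n\ge1}z_n\,n^{k+1/2}e^{-\pi n/(\beta T)}=0,\qquad0<\beta\le1 .
\]
Thus $z_n=0$ for all $n\ge1$, contradicting \eqref{eq:orient}. \qed

\section{The forced problem: positive entropy}\label{sec5}

We now bring the function $S$ of Section \ref{sec3} to the form required by Assumption \ref{ass:S}. The size $\eps$ of the splitting is unknown, and it will determine the scale at which we work.

\subsection{A normal form}

We use Moser's small twist theorem in the following analytic form \cite[\S\S32--34]{SiMo}. Let $\nu$ be real-analytic, with $\nu'\ne0$ on $[1,2]$. Consider exact symplectic real-analytic maps
\[
(\phi,g)\mapsto(\phi+\varsigma\nu(g),g)+o(\varsigma),\qquad\varsigma\to0^+,
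\]
the estimate being uniform on a fixed complex neighbourhood of $\mathbb S^1\times[1,2]$. For small $\varsigma$ there are infinitely many disjoint invariant curves
\[
\phi=\varphi+k_1(\varphi),\qquad g=g_0+k_2(\varphi),\qquad g_0\in[5/4,7/4],
\]
with $k_1,k_2$ holomorphic and $o(1)$ in a fixed strip. On each of them the map is $\varphi\mapsto\varphi+\omega$, where $\omega=\varsigma\nu(g_0)$ and $|q\omega-2\pi p|\ge c_0\varsigma q^{-2}$ for all integers $p$ and $q\ge1$.

On the real domain, $\Phi_t$ differs from the static map by $O(\Lambda^{C-N})$. By Proposition \ref{pro:splitting} and the two-constants theorem, the difference is $O(\Lambda^{C-N/2})$ on a smaller fixed complex neighbourhood. So $\Phi_0$ satisfies \eqref{eq:twist}, and Moser's theorem applies to it with $\varsigma=\Lambda^{-d}$. Since $D$ is analytic in $G$ and $D\not\equiv0$, we can choose an invariant curve on which $D(t,\cdot)\not\equiv0$ for some $t$.

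Introduce symplectic coordinates $(\varphi,I)$ by
\[
\phi=\varphi+k_1(\varphi),\qquad G=\Lambda(g_0+k_2(\varphi))+\frac{I}{1+k_1'(\varphi)}.
\]
Up to a constant, the generating function of $\Phi_0$ becomes $\omega I-k_3(\varphi)I^2+O(I^3)$, with $k_3\asymp\Lambda^{-d-1}$ because $\nu'<0$. A finite number of Birkhoff steps removes the dependence on $\varphi$ from the terms of degree less than $20$. Each step solves an equation $\chi(\varphi+\omega)-\chi(\varphi)=F(\varphi)$, with $F$ of zero mean, and costs a fixed part of the strip and a power of $\Lambda$. The resulting change of variables and its inverse are tame, and holomorphic for $|\im\varphi|\le c_0$, $|I|\le\Lambda^{-C}$.

We conjugate all the maps $\Phi_{t,E,E'}$, $|E|,|E'|\le\Lambda^{-C}$, by this change. Since it does not depend on $(t,E,E')$, formula \eqref{eq:dS} holds in the new variables with a new tame generating function, again denoted by $S$. In particular $S_t$ is still small and Proposition \ref{pro:chains} remains valid. Writing again $\phi$ for the angle, we have
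\[
S(t,\phi,I,0,0)=\mathcal N(I)+I^{20}F(\phi,I)+\mathcal M(t,\phi,I),\qquad\mathcal M=\int_0^tS_t\,dt,
\]
where $\mathcal N$ and $F$ are tame, $\mathcal N'(0)=\omega$ and $-\mathcal N''(0)\asymp\Lambda^{-d-1}$. The function $\mathcal M$ is small. It is holomorphic in $\phi$ and bounded by $\Lambda^C$ in a fixed strip.

Finally, $\mathcal M(\cdot,\cdot,0)\not\equiv0$. Otherwise $S_\phi$ and $S_t$ would vanish for $I=0$. Then every $\Phi_t$ would preserve the chosen curve, and $D$ would vanish on it.

\subsection{The choice of the scale}

The quantity $\max\{|\mathcal M|:|I|\le\rho\}$ is continuous in $\rho$, positive at $\rho=0$, and at most $\Lambda^{C-N}$. Hence there is $\rho>0$ such that
\[
\eps:=\max\{|\mathcal M(t,\phi,I)|:|I|\le\rho\}=\rho^{10}\le\Lambda^{C-N}.
\]
Define $L$ and $\delta=\rho^2$ as in Section \ref{sec2}. For $N$ large, all the tame bounds $\Lambda^C$ are at most $L$, and (A1) holds with $A$ a power of $\Lambda$. Condition (A5) was proved in Lemma \ref{lem:static}.

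On $|y|\le1$, the function $\mathcal M(t,\phi,\rho y)$ has sup norm $\eps$ and $C^{k_0}$ norm at most $1$. By interpolation, its $C^3$ norm is at most $C\eps^{1-3/k_0}\le L\eps$. Choose $I_0$, with $|I_0|\le\rho-\delta$, within distance $\delta$ of a value of $I$ where the maximum is attained. Set
\[
M=\eps^{-1}\mathcal M(\cdot,\cdot,I_0),
\]
and move the origin of $I$ to $I_0$. Then $1/2\le\max|M|\le1$ and $\|M\|_{C^2}\le L$. The remainder $\mathcal R$ satisfies $|\partial^i_{(t,\phi)}\partial_I^j\mathcal R|\le2L\eps\rho\,\delta^{-j}$ for $i+j\le2$, and $|\mathcal N'-\omega|\le L\rho$. This gives (A2) and (A3).

It remains to check (A4). Choose $t_*$ such that $F=M(t_*,\cdot)$ has $\max_\RR|F|\ge1/2$. Since $M(0,\cdot)=0$, we have $\osc\ge|F|$, which gives the first part.

Suppose that the second part fails. Then the real set $\{|F|<1/L\}$ fills at least half of every interval of length $2\omega$. Its harmonic measure in either strip $0<\pm\im\phi<2\omega$, seen from any point of the middle line, is at least an absolute constant $c_1>0$. Now $|F|\le1$ on $\RR$ and $|F|\le\eps^{-2}$ in a fixed strip, so $|F|\le\eps^{-C|\im\phi|}$ by the three lines theorem. The two-constants theorem gives
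\[
|F|\le L^{-c_1}\eps^{-2C\omega}
\]
on the lines $\im\phi=\pm\omega$, and hence on $\RR$ by the maximum principle. As $\Lambda\to\infty$, both $\omega$ and $\eps$ tend to $0$, and $L$ is a fixed negative power of $\eps$. So the right-hand side tends to $0$, a contradiction.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmain}]
Take $\Lambda$ so large that Theorem \ref{thm:criterion} applies and $c_0\Lambda^2>R$. By Proposition \ref{pro:chains}, each binary sequence gives a solution on $[3T,+\infty)$. Since $E_j\ge E_*$, these solutions stay in a common compact subset of the phase space over $\{r>R\}$, and the times $t_{j+1}-t_j$ are bounded by some $T_1$.

The solutions cross the pericentre section uniformly transversally. Hence there is $\sigma>0$ with the following property: if two of them are $\sigma$-close at all multiples of $T$ in $[3T,5T+QnT_1]$, then $|t_j-t_j'|<T$ for $1\le j\le Qn$. We thus have $2^n$ orbit segments of the time-$T$ map $P$ which are $\sigma$-separated and have length $O(n)$.

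The closure $\mathcal K$ of the union of all these forward orbits is compact and forward invariant, and $P|_{\mathcal K}$ has positive entropy. The compact invariant set $\bigcap_{n\ge0}P^n(\mathcal K)$ has the same entropy.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:bodies} and \ref{cor:field}]
Expanding $|x-q_i|^{-1}$ by the binomial series gives Assumption \ref{ass:U}, with
\[
\alpha=\sum_im_i,\qquad U_{10}=\frac12\sum_im_iq_i,\qquad U_{11}=\frac14\sum_im_i|q_i|^2 .
\]
Then \eqref{eq:sign} is the Cauchy--Schwarz inequality, which is strict because some $q_i$ is not constant. If the potential were independent of $t$ near infinity, by analytic continuation so would be its singular set $\{q_1(t),\dots,q_n(t)\}$. All the $q_i$ would then be constant. This proves Corollary \ref{cor:bodies}.

For Corollary \ref{cor:field}, let $q$ be a periodic solution of $\ddot q=-F$. Then $y=x+q$ solves $\ddot y=-(y-q)/|y-q|^3$, and Corollary \ref{cor:bodies} applies if $F\not\equiv0$. If $F\equiv0$, every ergodic measure on a compact collision-free set is carried by a periodic orbit, so the entropy is zero.
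\end{proof}

\section{Appendix: proof of the entropy criterion}

The two constructions below have well-known ancestors. The first combines constrained minimization, as in Mather's theory and in the anti-integrable limit \cite{BoTr,Ma}, with an a priori bound in the style of \cite{BeKa}. The second controls a central variable by choosing among homoclinic branches, as in \cite{Bo,GuPa,HLT,HuWu}, and uses stretching along paths \cite{PaZa}. The point is that one of the two always applies, without any transversality.

\subsection{Barriers and ramps}

Let $\psi(\phi)=\min_tM(t,\phi)$ and $V=M-\psi\ge0$. The function $V$ is $L$-Lipschitz in $t$ and $2L$-Lipschitz in $\phi$.

A \emph{barrier} is a Lipschitz function $b:\RR\to\RR$ such that $V(b(\phi),\phi)\ge1/10$ and $b(\phi+2\pi l)=b(\phi)+l'T$, for some integers $l'$ and $1\le l\le CL$.

A \emph{ramp} is a rectangle $J\times[\phi^-,\phi^+]$, with $|J|\le T$ and $\phi^+-\phi^-\le1$, having two properties. For each $\phi\in[\phi^-,\phi^+]$, the number $v(\phi)=\max_JV(\cdot,\phi)$ exceeds the values of $V(\cdot,\phi)$ at the ends of $J$ by at least $1/20$. Moreover, $|v(\phi^+)-v(\phi^-)|\ge L^{-3}$. The ramp is \emph{ascending} or \emph{descending} according to the sign of this difference.

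\begin{Lemma}\label{lem:dichotomy}
Either there is a barrier, or there are ramps of both kinds.
\end{Lemma}

\begin{proof}
Suppose that there is no descending ramp; in the other case, reverse the direction of $\phi$. By (A4), choose $(t^0,\phi^0)$ with $V\ge1/2$. Put $n=\lceil10^4L\rceil$ and $\phi^i=\phi^0+2\pi i/n$.

Assume that $V(t^i,\phi^i)\ge1/2-iL^{-3}\ge1/4$. Let $J_i$ be the closure of the component of $\{V(\cdot,\phi^i)>1/8\}$ containing $t^i$. Then $|J_i|\le T$. For fixed $t$, the function $V$ varies by less than $1/500$ on $[\phi^i,\phi^{i+1}]$. So the rectangle $J_i\times[\phi^i,\phi^{i+1}]$ has the first property of a ramp, and $V\ge1/10$ on it. As it is not a descending ramp, there is $t^{i+1}\in J_i$ with $V(t^{i+1},\phi^{i+1})\ge1/2-(i+1)L^{-3}$.

We can go on for $L^3/4$ steps. Among the first $CL$ multiples of $n$ there are $i<i'=i+ln$ such that $|t^{i'}-l'T-t^i|\le1/(10L)$ for some $l'\in\ZZ$. Then $t^{i'}-l'T\in J_i$. Replace $t^i$ by this point and join the points $(t^k,\phi^k)$, $i\le k\le i'$, by segments. These lie in the above rectangles, and their periodic extension is a barrier.
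\end{proof}

\subsection{The first case: there is a barrier}

Let $\bar n$ be a large integer. Here $\eps$ is fixed, and $o(1)$ refers to $\bar n\to\infty$, uniformly in the length $k$ below. Given a binary sequence, choose integers $n_j$ such that $n_{j+1}-n_j$ equals $\bar n$ or $2\bar n$ according to the $j$-th digit ($j\ge1$), and $n_1-n_0=\bar n$. Let $\mathcal J'=\tau$. With $E_0=E_{k+1}=0$, consider
\[
\mathcal A=\sum_{j=0}^k\big[S(\zeta_j)-I_{j+1}(\phi_{j+1}-\phi_j)\big]+\sum_{j=1}^k\big[\mathcal J(E_j)-E_j(t_j-t_{j-1})\big].
\]
Its critical points satisfy \eqref{eq:chain} for $1\le j<k$.

Let $\mathcal L(t,\phi)$ be the maximum of $\mathcal A$ over $|I_j|\le\delta$ and $\bar nT/2\le\tau(E_j)\le3\bar nT$. On this set $E_j=o(1)$, $\tau'(E_j)\to-\infty$ and $S_{II}\le-1/(2L)$. Hence $\mathcal A$ is strictly concave in $(I,E)$. So the maximum point is unique, and $\mathcal L$ is $C^1$, with the same derivatives as $\mathcal A$ at that point. We minimize $\mathcal L$ under the constraints
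\[
0\le t_j-b(\phi_j)-n_jT\le T,\qquad0\le j\le k .
\]
A minimizer exists, because the problem is coercive in the increments $w_j=\phi_j-\phi_{j-1}$ and invariant under the translation $(l'T,2\pi l)$.

\emph{The constraints on $t_j$ are not active.} Moving $t_j$ to an admissible minimum point of $M(\cdot,\phi_j)$ changes $\mathcal A$, for every $(I,E)$, by at most
\[
-\eps V(t_j,\phi_j)+2\eps^{1.05}+o(1).
\]
This is negative if $(t_j,\phi_j)$ lies on a translate of the barrier. Hence the derivatives of $\mathcal A$ in $t_j$ and $\phi_j$ vanish. In particular, $I_{k+1}=0$ and $|I_{j+1}-I_j|\le2L\eps$.

\emph{The constraints on $I_j$ are not active.} Suppose that $I_j\ge\delta/2$; the case $I_j\le-\delta/2$ is symmetric. Let $m=\lceil L^3/\delta\rceil$. Since $mL\eps\ll\delta$, we have $j+m\le k$ and $I_i\ge\delta/4$ for $j\le i<j+m$. Maximality in $I_i$ gives $w_i\le\mathcal N'(\delta/4)+2\eps^{0.85}$.

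Increase these $m$ increments by $2\pi l/m\le C\delta L^{-2}$, keeping every $t_i-b(\phi_i)$ unchanged. By (A2) they stay below $\mathcal N'(\delta/8)$. In that range, the function
\[
\ell(w)=\max_{|I|\le\delta}\big(\mathcal N(I)-Iw\big)
\]
has slope at most $-\delta/8$. For fixed $E$, each of the $m$ corresponding terms of the first sum, maximized in $I_i$, is within $2L\eps$ of $\ell(w_i)$. The other terms of that sum are unchanged by periodicity, and the second sum changes by $o(1)$. So $\mathcal L$ changes by at most
\[
-\pi\delta/4+4mL\eps+o(1)<0,
\]
a contradiction.

\emph{The constraints on $E_j$ are not active.} We now have $w_{j+1}=S_I(\zeta_j)$, which is bounded. Therefore $t_j-t_{j-1}=(n_j-n_{j-1})T+O(1)$, and
\[
\partial_{E_j}\mathcal A=\tau(E_j)-(n_j-n_{j-1})T+O(1).
\]
This is positive at the left end of the range of $E_j$ and negative at the right end.

We have found a critical point of $\mathcal A$. Discard the index $0$, translate the first remaining $(t,\phi)$ into $[0,T]\times[0,2\pi]$, and let $k\to\infty$ along a subsequence. We obtain a chain whose time increments are $\bar nT+O(1)$ or $2\bar nT+O(1)$, as prescribed. This proves Theorem \ref{thm:criterion} in the first case.

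\subsection{The second case: there are ramps of both kinds}

We first write \eqref{eq:chain} as a map. Let $|I|\le\delta/2$ and $|E|\le\eps^{1/2}$. By (A1) and (A2), the equations $I'=I-S_\phi$, $E'=E-S_t$ define a contraction in the norm $|I'|+A^2|E'|$. They determine $(I',E')$, and then $\phi'$, as $C^3$ functions of $(t,\phi,I,E)$, with $|\partial_tE'|\le2A^{-3}$ and $|\partial_tI'|\le3A^{-2}$. Hence $S_E$, as a function of $(t,\phi,I,E)$, has $t$-derivative at most $4/A$ in modulus. If $E'>0$, the last equation therefore determines $t'$, and
\begin{equation}\label{eq:time}
|t'-t-\tau(E')|\le2L .
\end{equation}
If $E'\le0$ we set $t'=+\infty$, which is a continuous extension.

From now on $o(\cdot)$ refers to $\eps\to0$. Put
\[
\sigma=L^{-9},\qquad\bar E=\eps L^{-11},\qquad e=\eps^{3/2},\qquad Q=\lceil L^{28}\rceil .
\]
A \emph{strand} is a curve $t\mapsto(t,\phi(t),I(t),E(t))$, on an interval of length $3T$, such that the first and second derivatives of $\phi,I,E$ are bounded by $\eps^2$ and
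\[
0<E\le\bar E,\qquad|I|\le\eps^{0.9},\qquad|\phi-\phi^*-\omega|\le L^{-3}\pmod{2\pi}.
\]

\begin{description}
\item[Claim.] There is $E_*\in(0,\bar E)$ such that every strand has two subarcs which, after the same number $m\le Q$ of iterations, become strands whose time intervals are at distance at least $T$. Along these subarcs $E_1,\dots,E_m\ge E_*$.
\end{description}

Starting from a constant strand over $[0,3T]$ with $E=\bar E$, and taking nested subarcs, the Claim gives Theorem \ref{thm:criterion}. To prove it, let $(\bar\phi,\bar I)$ be the value of $(\phi,I)$ at a point of the strand. We suppose $\bar I\ge0$ and use an ascending ramp. If $\bar I<0$, use a descending one and change the sign of $s$ in Step 1, which reverses the inequalities for $M_\phi$.

\medskip
\emph{Step 1: the choice of the kicks.} Let $\bar\omega=\mathcal N'(\bar I)$ and $\varphi_j=\bar\phi+j\bar\omega$. By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le L^{22}$ and $|q\bar\omega-2\pi p|\le2\pi L^{-22}$. By (A3), $q\ge L^{10}$. Any $q$ consecutive $\varphi_j$ are within $2\pi/q$ of the vertices of a regular $q$-gon. Choose $m\in[L^5q,Q]$ such that $\varphi_{m-1}$ is within $4\pi/q$ of $\phi^*$ modulo $2\pi$.

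Call an index $j<m$ \emph{active} if $\osc(\varphi_j)\ge\sigma$, and \emph{weak} otherwise. By (A4), the indices $0$ and $m-1$ are active. So are those with $\varphi_j$ in the arc $[\phi^-,\phi^+]$ of the ramp.

Let $\chi(\phi)=\max_JM(\cdot,\phi)$. For each active $j$ we choose an interval $\Delta_j$, of length at most $T$, such that:
\begin{itemize}
\item on $\Delta_j$ we have $M(\cdot,\varphi_j)\le\psi(\varphi_j)+\sigma$, if $\varphi_j$ is outside the arc;
\item $\Delta_j\subset J$ and $M(\cdot,\varphi_j)\ge\chi(\varphi_j)-\sigma$ on $\Delta_j$, if $\varphi_j$ is in the arc;
\item at the ends of $\Delta_j$, the values of $M_t(\cdot,\varphi_j)$ have opposite signs and modulus at least $\sigma/T$.
\end{itemize}
To find it, move from an extremum point in both directions until $M$ has changed by $\sigma$, and use the mean value theorem. For weak $j$ we set $\Delta_j=\RR$; the first property then holds.

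With $s=L^{-5}$, define a function on the circle by
\[
h(\varphi)=\frac{\chi(\varphi)-\chi(\varphi-s)}{s}\ \text{ on the arc},\qquad
h(\varphi)=\frac{\psi(\varphi+s)-\psi(\varphi)}{s}\ \text{ elsewhere}.
\]
We have $\psi(\varphi+s)\le M(t,\varphi+s)$ for all $t$, and $\chi(\varphi-s)\ge M(t,\varphi-s)$ for $t\in J$. So Taylor's formula gives
\[
M_\phi(t,\varphi_j)\ge h(\varphi_j)-\sigma/s-Ls=h(\varphi_j)-2L^{-4},\qquad t\in\Delta_j+T\ZZ .
\]
The function $h$ is bounded by $L$ and has total variation at most $CL^6$. Its integral is $v(\phi^+)-v(\phi^-)+O(Ls)\ge L^{-3}-CL^{-4}$. Summing over blocks of $q$ indices, we conclude that
\begin{equation}\label{eq:push}
\sum_{j<m}M_\phi(t_j,\varphi_j)\ge mL^{-3}/10\qquad\text{whenever }t_j\in\Delta_j+T\ZZ .
\end{equation}

\medskip
\emph{Step 2: the windows.} We define intervals $W_j=[t_j^-,t_j^+]$ for $j<m$. Let $W_0$ be a translate of $\Delta_0$, by a multiple of $T$, inside the time interval of the strand. For $j\ge1$ put
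\[
E_j^\pm=\bar E\mp(Q+1-j)e .
\]
If $j$ is active, let $W_j$ be such a translate of $\Delta_j$, lying within $2T$ of $t_{j-1}^-+\tau(\bar E)$. If $j$ is weak, choose $t_j^\pm$ such that
\begin{equation}\label{eq:weak}
0\le t_j^\pm-t_{j-1}^\pm-\tau(E_j^\pm)\le T,\qquad S_t(t_j^\pm,\varphi_j,\bar I,E_j^\pm,E_j^\pm)=0 ;
\end{equation}
this is possible because $S$ is periodic in $t$. Since $e\bar E^{-5/2}\gg L$, in both cases
\begin{equation}\label{eq:windows}
t_{j-1}^-+\tau(E_j^-)-2T\le t_j^-<t_j^+\le t_{j-1}^++\tau(E_j^+)+2T .
\end{equation}
It follows that $|W_j|\le CQ^2e\bar E^{-5/2}=o(\tau(\bar E))$.

Consider an orbit starting on the strand, with $t_i\in W_i$ for $i\le j$. By \eqref{eq:time} and \eqref{eq:windows}, $E_i=\bar E(1+o(1))$ for $1\le i\le j$. Also $|E_{j+1}|\le CL\eps$. Then (A1) and (A2) give
\begin{equation}\label{eq:close}
|I_i-\bar I|\le\eps^{0.99},\qquad|\phi_i-\varphi_i|\le\eps^{0.8},\qquad i\le j+1 .
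\end{equation}

We show by induction that, for each $j<m$, there is a subarc on which $t_i\in W_i$ for $i\le j$, and $t_j$ runs from one end of $W_j$ to the other. This is clear for $j=0$. For the inductive step it suffices to check that $t_{j+1}>t_{j+1}^+$ at one end of the subarc and $t_{j+1}<t_{j+1}^-$ at the other.

If $j$ is active, then $\eps\sigma\gg L\bar E$ and the choice of $\Delta_j$ give
\begin{equation}\label{eq:sweep}
E_{j+1}<0\ \text{ at one end},\qquad E_{j+1}>2\bar E\ \text{ at the other}.
\end{equation}
The conclusion follows from \eqref{eq:time} and \eqref{eq:windows}.

Let $j$ be weak, and consider the end where $t_j=t_j^+$. Since $t_{j-1}\le t_{j-1}^+$, from \eqref{eq:time} and \eqref{eq:weak} we get $E_j\le E_j^++o(e)$. The function
\[
\mathcal G(E,E')=E'-E+S_t(t_j^+,\phi_j,I_{j+1},E,E')
\]
vanishes at $(E_j,E_{j+1})$, and its partial derivatives are close to $-1$ and $1$. For energies of order $\bar E$ we have $|S_{t\phi}|\le CL\eps$ and $|S_{tI}|\le C\eps^{0.85}$. So \eqref{eq:weak} and \eqref{eq:close} give $\mathcal G(E_j^+,E_j^+)=o(e)$. Therefore
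\[
E_{j+1}\le E_j^++o(e)\le E_{j+1}^+-e/2,
\]
and $t_{j+1}>t_{j+1}^+$ by \eqref{eq:time} and \eqref{eq:windows}. In the same way, at the other end $E_{j+1}\ge E_{j+1}^-+e/2$ and $t_{j+1}<t_{j+1}^-$. This completes the induction.

On the last subarc we have $I_{j+1}-I_j=-\eps M_\phi(t_j,\varphi_j)+O(\eps L^{-10})$ for all $j<m$, provided that $0\le E_m\le2\bar E$. By \eqref{eq:push} and \eqref{eq:close}, $-\eps^{0.99}\le I_m\le I_0$. Hence $|I_m|\le\eps^{0.9}$. Moreover, $\phi_m$ is within $L^{-3}$ of $\phi^*+\omega$ modulo $2\pi$.

\medskip
\emph{Step 3: straightening.} We finish with one much longer excursion. Parametrize the last subarc by $t_0$, and denote derivatives by dots. Since $m\le Q$ and $E_1,\dots,E_{m-1}\ge\bar E/2$, the first two derivatives of $\phi_m$, $I_m$, $E_m$ and $t_{m-1}+S_{E'}(\zeta_{m-1})$ are bounded by a constant which depends on $\eps$ but not on the strand. We now keep $\eps$ fixed and let $E_*\to0$; constants may depend on $\eps$.

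By \eqref{eq:sweep}, there is a point where $E_m\in[2E_*,3E_*]$ and $a:=|\dot E_m|\ge E_*/(3T)$. Near it we have $|\dot E_m|\asymp a$ and $E_m\in[E_*,4E_*]$, on an interval over which $E_m$ changes by at least $c_0E_*^2$. On this interval, (A5) and the equation for $t_m$ give
\[
|\dot t_m|\asymp aE_*^{-5/2}\ge c_0E_*^{-3/2},\qquad|\ddot t_m|\le C|\dot t_m|^2,
\]
and $t_m$ changes by at least $c_0E_*^{-1/2}$. As functions of $t_m$, the quantities $\phi_m,I_m,E_m$ therefore have first and second derivatives $O(E_*^{3/2})$. For small $E_*$, the image of this interval contains two strands whose time intervals are at distance at least $T$. This proves the Claim, and with it Theorem \ref{thm:criterion}. \qed

\end{document}
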